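\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[name=Open Problem]{open}

\title{On the Stack Number of Graphs with Queue Number~2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{stack (queue) layout} of a graph, the vertices are totally ordered and the edges are split into pages so that edges sharing a page never cross (nest).
Heath, Leighton, and Rosenberg showed in 1992 that two stacks can replace one queue, and they asked how many stacks it takes to replace several queues.
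For three queues, no constant suffices.
For two queues, the best upper bound that we know of is $O(\sqrt n)$, which holds for all $n$-vertex graphs with $O(n)$ edges.
We show that (i)~every $n$-vertex graph with queue number~$2$ has stack number at most $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$, and we observe that (ii)~three queues already allow stack number $\Omega(n^{1/9})$.
Thus, replacing queues by stacks becomes polynomially expensive at exactly three queues.
Whether a constant number of stacks can replace two queues remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear layout places the vertices of a graph along a line and distributes its edges over pages.
In a \emph{stack layout}~\cite{BK79}, two edges of one page must not cross, and in a \emph{queue layout}~\cite{HR92}, they must not nest.
The least possible numbers of pages are the \emph{stack number} and the \emph{queue number} of the graph.
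Heath, Leighton, and Rosenberg~\cite{HLR92} asked how well one kind of page can replace the other if the vertices may be reordered.
They gave the answer for a single page: one stack can be replaced by two queues, and one queue by two stacks.
Even here the interplay is delicate, as Bekos et al.~\cite{B+26} recently proved that it is NP-hard to tell whether a graph with stack number~$1$ needs one queue or two.
In this work, we ask how many stacks are needed for an arbitrary graph that has a layout with two queues.

With more queues, the answers are negative.
Dujmovi\'c, Eppstein, Hickingbotham, Morin, and Wood~\cite{DEHMW22} found graphs with queue number at most~$4$ and unbounded stack number.
Eppstein, Hickingbotham, Merker, Norin, Seweryn, and Wood~\cite{EHMNSW24} showed that the stack number of graphs with bounded queue number can even grow polynomially with the number of vertices.
Leung~\cite{Leu23} proved that it is unbounded already for three queues.
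This leaves two queues as the last case of the question of whether stacks can replace queues.

Constant upper bounds are known for graphs of bounded queue number that are bipartite~\cite{Pem92} or have maximum degree at most~$5$~\cite{EHMNSW24}.
For general graphs with queue number~$2$, however, the usual tools fail.
These graphs include a subdivision of every graph~\cite{DW05} as well as expanders~\cite{DSW16}, so methods based on excluded minors or on separators~\cite{DF18} do not apply.
We are not aware of any bound better than $O(\sqrt n)$, which follows from the theorem of Malitz~\cite{Mal94} that a graph with $m$ edges has stack number $O(\sqrt m)$.

\paragraph{Our Contribution.}
Our main result replaces $O(\sqrt n)$ by a bound that grows more slowly than every positive power of~$n$; see Section~\ref{sec:upper}.
It makes no assumption on the vertex degrees.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
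Every $n$-vertex graph with queue number at most~$2$ has stack number at most
\[
2^{O(\sqrt{\log n\,\log\log n})}.
\]
Given a $2$-queue layout, a stack layout with this many pages can be computed in polynomial time.
\end{restatable}

The proof colors the vertices with two colors and lists one color class forwards and the other backwards.
This idea underlies the result for bipartite graphs~\cite{Pem92}.
Eppstein et al.~\cite{EHMNSW24} extended it to maximum degree~$5$, using the colorings with monochromatic components of bounded size due to Haxell, Szab\'o, and Tardos~\cite{HST03}.
Graphs with two queues need not have such colorings, since they include the triangulated planar grids.
We instead confine the monochromatic components by barriers, which we find through a recursion on length scales.

Next, we show that Theorem~\ref{thm:main} cannot be extended to three queues; see Section~\ref{sec:lower}.
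Here the lower bound is that of Eppstein et al.~\cite{EHMNSW24}, and we only add the observation that one of their graphs fits into three queues.

\begin{restatable}{proposition}{lowerprop}\label{prop:lower}
There are $n$-vertex graphs with maximum degree at most~$12$, queue number at most~$3$, and stack number $\Omega(n^{1/9})$.
\end{restatable}

Together, the two results locate the point at which polynomial growth begins.

\begin{corollary}
Let $q\ge1$ be fixed.
The largest stack number of an $n$-vertex graph with queue number at most~$q$ is $n^{o(1)}$ if $q\le2$, and it is $n^{\Omega(1)}$ if $q\ge3$.
\end{corollary}

We stress that we do not decide whether the stack number is bounded by a constant for $q=2$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[m]=\{1,\dots,m\}$.
An \emph{interval} is a set of consecutive integers; for integers $p\le q$, we write $(p,q]=\{p+1,\dots,q\}$.
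Closed real intervals of positive length are called \emph{ranges}.

\paragraph{Stack and Queue Layouts.}
Let $\prec$ be a total order of the vertices of a graph.
Edges $ab$ and $cd$ \emph{cross} if $a\prec c\prec b\prec d$, and $ab$ \emph{nests} $cd$ if $a\prec c\prec d\prec b$.
A \emph{stack} (\emph{queue}) is a set of edges without a crossing (nested) pair.
An $s$-stack ($s$-queue) layout consists of a vertex order and a partition of the edges into $s$ stacks (queues).
In particular, a $2$-queue layout has no three pairwise nested edges.

\paragraph{Twists.}
A \emph{twist} is a set of pairwise crossing edges, and the \emph{twist number} of an edge set is the size of its largest twist.
The twist number of a union of edge sets is at most the sum of their twist numbers.
An edge set that is covered by $z$ vertices has twist number at most~$z$ in every order.
The following folklore bound lets us work with twists instead of pages.

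\begin{lemma}\label{lem:twist}
If the edges of an ordered $n$-vertex graph have twist number~$\omega$, then they can be partitioned into $\omega\lceil\log n\rceil$ stacks in polynomial time.
\end{lemma}

\begin{proof}
Split the order into two halves.
Among the edges between the halves, let $ab$ precede $cd$ if $a\prec c\prec b\prec d$.
This is a partial order whose chains are twists and whose antichains are stacks.
Repeatedly removing the minimal elements yields at most $\omega$ stacks.
Recurse on the two halves, which can share their stacks.
\end{proof}

\paragraph{Merging Intervals.}
Suppose that the vertices are integers, and let $P$ and $Q$ be disjoint intervals.
A set of edges between $P$ and $Q$ is \emph{parallel} if it can be listed as $u_1v_1,\dots,u_mv_m$ with $u_1\le\dots\le u_m$ in~$P$ and $v_1\le\dots\le v_m$ in~$Q$.
This holds whenever no two of the edges nest.

\begin{lemma}\label{lem:merge}
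Let $F$ be a finite forest whose nodes are pairwise disjoint intervals.
For every edge $PQ$ of~$F$, let $E_{PQ}$ be a parallel set of edges between $P$ and~$Q$.
Then the union of the intervals has a total order that agrees with $<$ on each interval and in which each set $E_{PQ}$ has twist number at most~$2$.
\end{lemma}

\begin{proof}
First consider a single set $E_{PQ}$, listed as above.
Order its endpoints by their first occurrence in the sequence $u_1,v_1,u_2,v_2,\dots$
This agrees with $<$ on $P$ and on~$Q$, and we insert the remaining vertices so that it stays this way.
Take a twist, let $w$ be the last of its left endpoints, and let $u_jv_j$ be the edge at which $w$ first occurs.
The right endpoint of an edge of the twist first occurs after~$w$, so the edge has index at least~$j$.
Its left endpoint first occurs at an index at most~$j$, so by monotonicity it is $u_j$ or~$v_j$.
Hence, the twist has at most two edges.

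For a tree of~$F$, add the nodes one by one as leaves.
When $Q$ is attached to~$P$, the order built so far and the order of $P\cup Q$ agree on their common part~$P$, and thus they have a common extension.
Finally, concatenate the orders of the trees.
\end{proof}

\section{A Subpolynomial Upper Bound for Two Queues}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:main}.
Let $G$ be a graph with vertex set $[n]$, where $n\ge4$, that has a $2$-queue layout with the natural order~$<$.
To avoid boundary cases, we regard all other integers as isolated vertices.

The plan is as follows.
One of the two queues splits the vertex order into long intervals, called rows, and the other splits it into shorter intervals, called bricks.
If we color the bricks alternately, then nearly all edges of the second queue become bichromatic, and reversing one color class takes care of them.
A monochromatic component can be laid out by merging the rows that it meets, at a cost that grows with their number.
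We therefore need barriers of each color that stop the components of the other color.
A barrier runs through bricks of its color.
Whenever it moves to a different row, we must recolor a vertex in every row that it passes, and we can afford only a few recolored vertices per brick.
The difficulty is that a single brick may lie alongside very many bricks of the neighboring rows.

\subsection{Rows, Bricks, and Charts}

An edge is \emph{inner} if some edge nests it, and \emph{outer} otherwise.
No two outer edges nest.
Since there are no three pairwise nested edges, an inner edge nests no edge at all.
For an integer~$p$, let
\begin{align*}
g(p)&=\max\bigl(\{p+1\}\cup\{v : uv\text{ is an edge with }u\le p<v\}\bigr),\\
f(p)&=\max\bigl(\{p+1\}\cup\{v : uv\text{ is an inner edge with }u\le p<v\}\bigr).
\end{align*}
Both functions are nondecreasing, and $p<f(p)\le g(p)$.
We call $(p,g(p)]$ a \emph{row} and $(p,f(p)]$ a \emph{brick}.
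These play the role of the levels in the description of $1$-queue graphs by Heath and Rosenberg~\cite{HR92}.

An edge \emph{jumps over} an interval if it has one endpoint to the left and one to the right of the interval.
An interval is \emph{short} if it is a single vertex or is contained in $\{u,\dots,v\}$ for some edge~$uv$.
Rows, bricks, and their subintervals are short.

\begin{observation}\label{obs:basic}
No edge jumps over a row, and every outer edge inside a row is incident to its last vertex.
No inner edge jumps over a brick, and every inner edge inside a brick is incident to its last vertex.
\end{observation}

\begin{proof}
The claims on jumping hold by definition.
Suppose that $ab$ is an edge with $p<a<b<g(p)$.
Then $g(p)>p+1$, so $g(p)$ has a neighbor $u\le p$, and this edge nests~$ab$.
Thus $ab$ is not outer.
If $p<a<b<f(p)$, the same argument gives an inner edge that nests~$ab$, which is impossible.
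\end{proof}

Given an integer~$p$, let $R_j=(g^{j-1}(p),g^j(p)]$ for $j\ge1$.
Partition the integers up to~$p$ into intervals $R_0,R_{-1},\dots$ by the mirror image of this construction, and call these intervals rows as well.
By Observation~\ref{obs:basic} and symmetry, every edge lies inside one of the rows $R_j$ or joins two consecutive ones.
In particular, a short interval meets at most two of them.
An outer edge inside $R_j$ is incident to the first or the last vertex of~$R_j$.

\begin{lemma}\label{lem:chart}
We can assign a range $X(v)\subseteq[0,1]$ to every vertex~$v$ such that
\begin{enumerate}[label=(\roman*)]
\item for every $j$, the ranges of the vertices of $R_j$ tile $[0,1]$ from left to right in the order~$<$, and
\item if $uv$ is an outer edge between two of the rows, then $X(u)$ and $X(v)$ have a common interior point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose any tiling for~$R_1$.
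Suppose that a row has been tiled and one of its two neighboring rows has not.
The outer edges between the two rows are parallel.
List them as $u_1v_1,\dots,u_mv_m$, with $u_1,\dots,u_m$ in the tiled row.
Since $u_1\le\dots\le u_m$, there are reals $x_1<\dots<x_m$ such that $x_i$ is interior to $X(u_i)$.
Since $v_1\le\dots\le v_m$, the other row has a tiling in which $x_i$ is interior to $X(v_i)$ for every~$i$.
\end{proof}

We call the rows $R_j$ together with such an assignment a \emph{chart at~$p$}.
For an interval $P$ inside one row of the chart, $X(P)$ denotes the union of the ranges of its vertices.

\subsection{Routing a Barrier}

We isolate the construction of a barrier as a statement about tables.
Consider a table in which every row is partitioned into \emph{segments} of consecutive entries, each segment being \emph{dark} or \emph{light}.
A row is \emph{solid} on an interval $I$ of columns if its entries in these columns belong to a single segment.
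The table is \emph{$\lambda$-mixed} if the following holds for every interval $I$ of columns and every interval $W$ of rows: if at least $\lambda$ rows of $W$ are solid on~$I$, then one of these rows is dark on~$I$.

Let $y$ be a function that assigns a row to every column.
We say that $y$ \emph{cuts} the entry in row $j$ and column~$a$ if $a$ is not the last column and $j$ lies strictly between $y(a)$ and $y(a+1)$.

\begin{lemma}\label{lem:route}
Let $h$, $M$, and $\lambda$ be positive integers, and consider a $\lambda$-mixed table with $\lambda^{h+1}$ rows and at most $M^h$ columns.
There is a function $y$ such that, for every column~$a$, the entry in row $y(a)$ and column $a$ is dark, and such that $y$ cuts at most $2hM$ entries of every segment.
\end{lemma}

\begin{proof}
We define $y$ recursively.
A call of \emph{rank} $d$ receives a nonempty interval $I$ of at most $M^d$ columns and an interval $W$ of $\lambda^{d+1}$ rows, and it defines $y$ on~$I$ with values in~$W$.
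The first call has rank $h$ and receives the whole table.

If some row $j\in W$ is solid and dark on~$I$, we set $y(a)=j$ for all $a\in I$.
This always happens for $d=0$, since then all $\lambda$ rows of $W$ are solid on~$I$.
Otherwise, fewer than $\lambda$ rows of $W$ are solid on~$I$.
Divide $W$ into $\lambda$ intervals of $\lambda^d$ rows each.
One of them, say $W'$, contains no row that is solid on~$I$.
Split $I$ into at most $M$ intervals of at most $M^{d-1}$ columns, and make a call of rank $d-1$ for each of them, always with the rows~$W'$.

Clearly, $y$ selects only dark entries.
Suppose that $y$ cuts the entry in column $a$ of a segment $\Sigma$ of row~$j$.
Then $y(a)\ne y(a+1)$, so some call splits its interval $I$ between $a$ and $a+1$.
The interval $W'$ of this call contains $y(a)$ and $y(a+1)$, and hence also~$j$.
Thus row $j$ is not solid on~$I$.
So $I$ contains a column of $\Sigma$ and a column outside~$\Sigma$, and therefore it contains the first or the last column of~$\Sigma$.
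Calls of equal rank have disjoint column intervals.
Consequently, there are at most two such calls for each of the ranks $1,\dots,h$, and each of them splits its interval in fewer than $M$ places.
\end{proof}

\subsection{Coloring the Vertices}

Fix an integer $h\ge1$, to be chosen at the end, and let
\[
M=\lceil n^{1/h}\rceil,\qquad \lambda=\lceil8\log n\rceil+3,\qquad k=\lambda^{h+1},\qquad K=4hM+3.
\]
We partition the positive integers into consecutive intervals $S_1,S_2,\dots$, called \emph{stages}.
The colors are $0$ and~$1$, and $c_i=i\bmod2$ is the \emph{own color} of~$S_i$.
Each stage is partitioned into bricks, of which the last may be truncated, and each of these bricks receives a color.
Some pairs of consecutive bricks of a stage are designated as its \emph{joints}, and some vertices are \emph{marked}.
In every stage, the last vertex of each brick is marked.
In the end, the marked vertices of $S_i$ get the color~$c_i$, and every unmarked vertex gets the color of its brick.

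Suppose that $S_1,\dots,S_{i-1}$ have been constructed and cover $(0,p]$.
For $t\ge0$, let $b_t=f^t(p)$ and $\beta_t=(b_t,b_{t+1}]$.
The stage $S_i$ will be an initial part of $\beta_0\cup\beta_1\cup\cdots$.
We distinguish two cases.

\paragraph{Case 1: There is an even $t$ with $b_t<g^k(p)$ and $g(b_t)\le b_{t+3k+2}$.}
Here a single row with few bricks serves as the barrier.
Let $R=(b_t,g(b_t)]$, and let $S_i=(p,g(b_t)]$, truncating the last brick if necessary.
Color $\beta_0,\dots,\beta_{t-1}$ alternately, starting with~$c_i$, and give all bricks of $R$ the color~$c_i$.
The joints are the pairs of consecutive bricks in~$R$.
The \emph{chart of the stage} is a chart at~$b_t$.
Note that $R$ consists of at most $3k+2$ bricks and that the first of them is not truncated, because $f(b_t)\le g(b_t)$.

\paragraph{Case 2: There is no such $t$.}
Now the chart of the stage is a chart at~$p$, and we route the barrier through its rows $R_1,\dots,R_k$.

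Each of these rows contains $3k$ consecutive bricks.
To see this, write the row as $(q,g(q)]$, and let $t$ be the largest even number with $b_t\le q$.
Then $b_{t+2}>q$ and $g(q)\ge g(b_t)>b_{t+3k+2}$, so the row contains $\beta_{t+2},\dots,\beta_{t+3k+1}$.
In particular, none of the $k$ rows is a single vertex, so all of them lie in~$[n]$.

For every $j\in[k]$, we choose a triple $T_j$ of consecutive bricks in~$R_j$ such that the ranges $X(T_1),\dots,X(T_k)$ have pairwise disjoint interiors.
This can be done greedily.
Start with $k$ disjoint candidate triples in each row.
Among the first candidates of all remaining rows, choose one whose range ends leftmost.
Discard its row, and discard the first candidate of every other row.
All remaining candidates lie to the right of the chosen one, and we repeat.

The middle brick of $T_j$ is the \emph{switch} of~$R_j$, and it gets the color~$c_i$.
The joints are the $2k$ pairs that consist of a switch and one of its two neighboring bricks.
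Removing the switches splits the sequence $\beta_0,\beta_1,\dots$ into \emph{runs}, numbered $0,\dots,k$.
We color each run alternately.
Run~$0$ starts with~$c_i$, and the other runs start with independent, uniformly random colors.
The stage ends with the first brick of color $c_i$ whose last vertex is at least $g^k(p)$.

Next, we form a table.
The endpoints of the ranges of the vertices in $R_1,\dots,R_k$ divide $[0,1]$ into at most $n\le M^h$ ranges, which are the columns.
The entry in row $j$ and column $a$ is the vertex $v\in R_j$ with $a\subseteq X(v)$.
The entries of a row that lie in the same brick form a segment, which is dark if the brick has color~$c_i$.

We claim that this table is $\lambda$-mixed with probability at least~$1/2$.
Fix intervals $I$ and $W$ such that at least $\lambda$ rows of $W$ are solid on~$I$; this condition does not depend on the random colors.
Disregarding row~$1$, at least $(\lambda-1)/2$ of these rows have indices of the same parity.
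A brick that meets $R_j$ is the switch of $R_j$ or belongs to run $j-1$ or run~$j$.
Hence, these rows are light on $I$ independently, each with probability at most~$1/2$.
They are all light with probability at most $2^{-(\lambda-1)/2}\le1/(2n^4)$.
Since there are at most $n^4$ pairs $(I,W)$, the claim follows.

Fix colors for which the table is $\lambda$-mixed, and let $y$ be given by Lemma~\ref{lem:route}.
We additionally mark every vertex that appears in an entry cut by~$y$, as well as the last vertices of $R_1,\dots,R_k$.
This concludes the construction of~$S_i$.

\medskip
The next lemma collects everything that we need from the construction.

\begin{lemma}\label{lem:color}
The stages and the coloring have the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item\label{c:short} Every stage is a union of at most $k+2$ short intervals.
\item\label{c:marked} For every integer~$q$, the inner edges $uv$ with $u\le q<v$ that have a marked endpoint are covered by at most $5K$ vertices.
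\item\label{c:inner} If both endpoints of an inner edge are unmarked and have the same color~$c$, then the edge connects the two bricks of a joint of a stage with own color~$c$.
\item\label{c:joints} For every stage, there is a set $\Xi$ of at most $4k$ points of $[0,1]$ with the following property.
In the chart of the stage, each of its joints lies in one row, and the two bricks of the joint have ranges $[\xi^-,\xi]$ and $[\xi,\xi^+]$ for three consecutive points $\xi^-<\xi<\xi^+$ of~$\Xi$.
Distinct joints have distinct middle points~$\xi$.
\item\label{c:barrier} No path whose vertices all have color $1-c_i$ contains both a vertex to the left and a vertex to the right of~$S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c:short} In Case~1, the stage is covered by $k+1$ rows.
In Case~2, it is covered by $k$ rows and two bricks.

\smallskip\noindent
\ref{c:marked} A brick meets at most two rows of a chart, so it gives rise to at most two segments and contains at most two last vertices of rows.
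By Lemma~\ref{lem:route}, it contains at most $4hM+2+1=K$ marked vertices.
An inner edge can jump over a brick only if this brick is truncated.
No two truncated bricks are consecutive, because the first brick of a stage is never truncated.
Hence, if $uv$ is an inner edge with $u\le q<v$, then $u$ and $v$ lie in the brick of~$q$, the two bricks before it, or the two bricks after it.
These contain at most $5K$ marked vertices.

\smallskip\noindent
\ref{c:inner} Let $uv$, with $u<v$, be such an edge.
By Observation~\ref{obs:basic}, it does not lie inside a brick, whether truncated or not.
Every stage contains a row, so no edge jumps over a stage.
Suppose that $u\in S_i$ and $v\in S_{i+1}$.
Then $v$ lies in the first brick of $S_{i+1}$, which has color $c_{i+1}$.
The vertex $u$ lies in the row $R$ in Case~1, and in the last brick of $S_i$ in Case~2.
Either way, it has color $c_i\ne c_{i+1}$, a contradiction.
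So $u$ and $v$ lie in the same stage, and therefore in consecutive bricks.
By construction, two consecutive bricks of a stage have the same color only if they form a joint and have the own color of the stage.

\smallskip\noindent
\ref{c:joints} Let $\Xi$ consist of the endpoints of the ranges of all bricks that belong to a joint of the stage.
In Case~1, these bricks lie in one row, and $|\Xi|\le3k+3\le4k$.
In Case~2, each triple contributes four points.
The ranges $X(T_j)$ have disjoint interiors, so no triple contributes a point to the interior of the range of another.

\smallskip\noindent
\ref{c:barrier} In Case~1, all vertices of $R$ have color~$c_i$, and no edge jumps over~$R$.

In Case~2, we classify the vertices of color $1-c_i$ as \emph{early} or \emph{late}.
Those in rows $R_j$ with $j\le0$ are early, and those in rows $R_j$ with $j>k$ are late.
Let $v\in R_j$ have color $1-c_i$, where $j\in[k]$.
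Then $v$ is unmarked and its entries are light, so $y(a)\ne j$ for every column $a\subseteq X(v)$.
Moreover, $y$ cuts no entry of~$v$.
Hence, either $j<y(a)$ for all these columns or $j>y(a)$ for all of them.
We call $v$ early in the first case and late in the second.
In particular, $v$ is early if $j=1$ and late if $j=k$.

It suffices to show that adjacent vertices $u$ and $v$ of color $1-c_i$ are in the same class.
If one of them lies outside $R_1\cup\dots\cup R_k$, then both lie in rows of index at most~$1$ or both lie in rows of index at least~$k$, and we are done.
Otherwise, both are unmarked vertices of~$S_i$.
The edge $uv$ is outer by~\ref{c:inner}, and it does not lie inside a row by Observation~\ref{obs:basic}.
So we may assume that $u\in R_j$ and $v\in R_{j+1}$.
By Lemma~\ref{lem:chart}, some column $a$ is contained in both $X(u)$ and $X(v)$.
As $y(a)\notin\{j,j+1\}$, the two vertices are in the same class.
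\end{proof}

\subsection{Constructing the Layout}

Let $J_i=S_{i-1}\cup S_i\cup S_{i+1}$, where $S_0=\emptyset$.
Consider a connected component $C$ of the subgraph of $G$ induced by the vertices of color~$c$.
Let $S_a$ be the first stage that $C$ meets, and let $i\in\{a,a+1\}$ be such that $c_i=c$.
By~\ref{c:barrier}, applied to $S_{i+1}$, we have $C\subseteq J_i$.
We assign $C$ to the index~$i$, and we let the \emph{block} $B_i$ be the union of the components assigned to~$i$.
Thus the blocks partition $V(G)$, all vertices of $B_i\subseteq J_i$ have color~$c_i$, and every monochromatic edge lies inside a block.

We first order a single block.
Let $L=6(k+2)(12k+3)$.

\begin{lemma}\label{lem:block}
The interval $J_i$ has a partition into at most $L$ intervals, called \emph{pieces}, and a total order $\prec_i$ that agrees with $<$ on every piece, such that the edges of $G[B_i]$ have twist number at most $(10K+3)L$ in~$\prec_i$.
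\end{lemma}

\begin{proof}
We work in the chart of~$S_i$, with the set $\Xi$ from~\ref{c:joints}.
By~\ref{c:short}, $J_i$ meets at most $6(k+2)$ rows.
Call the connected components of $[0,1]\setminus\Xi$ \emph{slots}.
A vertex $v\in J_i$ is \emph{special} if it is the first or last vertex of its row or if $X(v)$ contains a point of~$\Xi$.
Every special vertex is a piece by itself.
For each row and each slot, the nonspecial vertices of $J_i$ that lie in this row and whose ranges lie in this slot form a piece, unless there are none.
A row contains at most $8k+2$ special vertices and at most $4k+1$ further pieces, so there are at most $L$ pieces in total.
We divide the edges of $G[B_i]$ into three classes.

The first class consists of the edges with a special endpoint.
It has twist number at most $L$ in every order.

The second class consists of the remaining inner edges with a marked endpoint.
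Take any order that agrees with $<$ on the pieces.
The edges of a twist inside one piece all pass over a common gap between two consecutive integers, so there are at most $5K$ of them by~\ref{c:marked}.
An edge between different pieces passes, in the order~$<$, over one of the fewer than $L$ gaps between consecutive pieces.
By~\ref{c:marked} again, all such edges of the class are covered by $5KL$ vertices.
Hence, the second class has twist number at most $10KL$.

The third class consists of all other edges.
An outer edge of this class does not lie inside a row, since it would then have a special endpoint.
By Lemma~\ref{lem:chart}, it connects two pieces that belong to the same slot and to consecutive rows.
An inner edge of this class connects the two bricks of a joint, by~\ref{c:inner}.
This is a joint of~$S_i$, since the other two stages of $J_i$ have own color $1-c_i$.
By~\ref{c:joints}, the edge connects two pieces that belong to the same row and to adjacent slots, and the two slots determine the row.

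Let $F$ be the graph on the pieces in which two pieces are adjacent if an edge of the third class connects them.
Within each slot, $F$ is a disjoint union of paths.
All other edges of $F$ connect adjacent slots, with at most one edge for each pair of slots.
Therefore, $F$ is a forest.
The edges of the third class between two given pieces are all outer or all inner, so they are parallel.
Let $\prec_i$ be the order given by Lemma~\ref{lem:merge}.
In this order, the third class has twist number at most~$2L$.
Adding the three bounds proves the lemma.
\end{proof}

\mainthm*

\begin{proof}
For $c\in\{0,1\}$, let $\pi_c$ be the sequence that lists the blocks $B_i$ with $c_i=c$ by increasing~$i$, each in the order~$\prec_i$.
Our vertex order is $\pi_0$ followed by the reverse of~$\pi_1$.

\smallskip\noindent\emph{Monochromatic edges.}
Each of these edges lies inside a block, and the blocks occupy disjoint contiguous parts of the order.
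Reversal does not affect crossings.
By Lemma~\ref{lem:block}, the monochromatic edges have twist number at most $(10K+3)L$.

\smallskip\noindent\emph{Bichromatic edges.}
Number the pieces of each $J_i$ with distinct elements of~$[L]$.
Give a vertex of $B_i$ the \emph{type} that consists of $i\bmod4$ and the number of its piece.
There are at most $2L$ types of each color.
Since $J_i$ lies entirely to the left of $J_{i+4}$, the vertices of one type appear in $\pi_0$ or $\pi_1$ in increasing order.

Fix one type of each color, and let $u_1v_1,\dots,u_mv_m$ be a twist between them, where $u_1,\dots,u_m$ appear in this order in~$\pi_0$.
Then $v_1,\dots,v_m$ appear in this order in the reverse of~$\pi_1$, so
\[
u_1<\dots<u_m\qquad\text{and}\qquad v_1>\dots>v_m.
\]
In the order~$<$, the edges with $u_j<v_j$ are thus pairwise nested, and so are the edges with $u_j>v_j$.
It follows that $m\le4$.
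Summing over all pairs of types, the bichromatic edges have twist number at most $16L^2$.

\smallskip\noindent\emph{Choice of $h$.}
By Lemma~\ref{lem:twist}, the stack number of $G$ is at most
\[
\bigl(16L^2+(10K+3)L\bigr)\lceil\log n\rceil=O\bigl((k^4+k^2hM)\log n\bigr).
\]
Let $h=\lceil\sqrt{\log n/\log\log n}\,\rceil$.
Then $\log k=(h+1)\log\lambda$ and $\log M\le1+(\log n)/h$ are both $O(\sqrt{\log n\log\log n})$, which gives the claimed bound.

\smallskip\noindent\emph{Running time.}
We need only the stages that meet $[n]$ and the next two.
In the chart of~$S_i$, we need only the rows that meet~$J_i$, and only the relative order of the endpoints of their ranges.
All steps then take polynomial time, and the only random one is the choice of the starting colors of the runs in Case~2.
There, each of the at most $n^4$ pairs $(I,W)$ violates the definition of a $\lambda$-mixed table either never or exactly when certain runs have prescribed starting colors.
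So we can compute the conditional expectation of the number of violating pairs, which is initially at most~$1/2$.
Fixing the starting colors one by one without increasing it yields a $\lambda$-mixed table.
\end{proof}

\section{A Polynomial Lower Bound for Three Queues}\label{sec:lower}

In this section, we prove Proposition~\ref{prop:lower}.
A \emph{triangulation} of the $m\times m\times m$ grid graph is obtained by adding one of the two diagonals to every unit square.
We use the following result.

\begin{theorem}[Eppstein et al.~\cite{EHMNSW24}]\label{thm:grid}
Every triangulation of the $m\times m\times m$ grid graph has stack number $\Omega(m^{1/3})$.
\end{theorem}

\lowerprop*

\begin{proof}
Let $e_1,e_2,e_3$ be the unit vectors.
Let $H_m$ be the graph on $[m]^3$ in which two vertices are adjacent if their difference is, up to sign, $e_i$ or $e_i+e_j$ with $i\ne j$.
This is a triangulation of the grid graph, and its maximum degree is at most~$12$.
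By Theorem~\ref{thm:grid}, its stack number is $\Omega(n^{1/9})$, where $n=m^3$.

Order the vertices by the integer-valued linear function
\[
\varphi(x,y,z)=m^2(x-z)+m(y-z)+z.
\]
This function is injective on $[m]^3$: its value modulo $m$ determines~$z$, its value modulo $m^2$ then determines~$y$, and finally $x$ is determined.
Define the length of an edge $uv$ as $|\varphi(u)-\varphi(v)|$, and form three pages as follows.
\[
\begin{array}{c|c|c}
\text{page}&\text{directions}&\text{lengths}\\\hline
1&e_1,\quad e_2+e_3&m^2,\quad m^2-1\\
2&e_2,\quad e_1+e_3&m,\quad m-1\\
3&e_1+e_2,\quad e_3&m^2+m,\quad m^2+m-1
\end{array}
\]
The lengths of two nested edges differ by at least~$2$, so every page is a queue.
If $n$ is not a cube, we take $m=\lfloor n^{1/3}\rfloor$ and add isolated vertices.
\end{proof}

\section{Concluding Remarks}

We have proved that $n^{o(1)}$ stacks can replace two queues, whereas replacing three queues can take polynomially many.
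In particular, no polynomial lower bound like that of Theorem~\ref{thm:grid} can hold for graphs with queue number~$2$.
The original question for two queues is still unanswered.

\begin{open}
Is the stack number of graphs with queue number~$2$ bounded by a constant?
Is it at least polylogarithmic in the number of vertices?
\end{open}

The only superpolylogarithmic loss in our proof is the trade-off in Lemma~\ref{lem:route} between the number of rows and the number of cut entries per segment.

For every fixed $q\ge3$, the largest stack number of an $n$-vertex graph with $q$ queues lies between $\Omega(n^{1/9})$ and $O(n^{1/2})$.

\begin{open}
What is the correct exponent for three queues, and how does it depend on~$q$?
\end{open}

Finally, there is one kind of layout with two pages that Theorem~\ref{thm:main} does not cover and for which the question is not trivial.

\begin{open}
Suppose that, for some vertex order, the edges of an $n$-vertex graph can be split into one stack and one queue.
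Is its stack number $n^{o(1)}$?
\end{open}

\end{document}
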